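\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bdd}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\area}{area}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Seifert surfaces with arbitrary sutured Floer polytopes]{The Seifert surfaces of a knot can have arbitrary sutured Floer polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any finite list of lattice polytopes occurs as the list of sutured Floer polytopes of pairwise disjoint minimal genus Seifert surfaces of a single hyperbolic knot. In fact, the ranks of sutured Floer homology in all $\Spin^c$ structures can be prescribed, up to one constant factor for each surface. There is a similar statement for the Euler characteristic. We also find knots of every genus with arbitrarily many Seifert surfaces that are pairwise distinguished both by the polytope and by the Euler characteristic. These knots are hyperbolic except in genus one, where that is impossible.
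\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ in $S^3$ can bound several minimal genus Seifert surfaces that are not isotopic to one another, and a natural way to tell them apart is to compare their complements. The complement $S^3(R)$ of a Seifert surface $R$ is a balanced sutured manifold. It therefore has a sutured Floer homology group $SFH(S^3(R))$ \cite{Ju06}, graded by relative $\Spin^c$ structures. These structures form an affine copy of $H_1(S^3(R))$. The ranks of the graded pieces can thus be collected into a Laurent polynomial $\rho(R)\in\bZ[H_1(S^3(R))]$. Their Euler characteristics form a second polynomial $\tau(R)$, the \emph{sutured torsion} of \cite{FJR}. The convex hull of the support, dilated by a factor of two, is the \emph{sutured Floer polytope} $P(R)$ of \cite{Ju10}.

If $R$ has minimal genus $g$, then the ungraded group $SFH(S^3(R))$ is isomorphic to $\widehat{HFK}(K,g)$ \cite[Thm.\,1.5]{Ju08}, so it depends only on $K$. Juh\'asz asked whether the grading, or even the polytope, can depend on $R$. Altman \cite{Altman} showed that both can. Working with genus one knots of Lyon \cite{Lyon74}, she found infinitely many knots with a pair of surfaces whose sutured torsions are inequivalent. For one of these knots she also computed the two polytopes, which are parallelograms that differ as lattice polygons.

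Hedden, Juh\'asz and Sarkar \cite{HJS}, Vafaee \cite{Vafaee} and Roberts \cite{Roberts} also distinguish Seifert surfaces by sutured Floer homology, and Roberts distinguishes arbitrarily many. Their arguments use the Seifert form in addition to the graded group. We are interested in how much the graded group can vary by itself.

\begin{prob}\label{prob}
How many different sutured Floer polytopes can the minimal genus Seifert surfaces of one knot have, and how must these polytopes be related?
\end{prob}

Our main result is that there can be any finite number of them, and that they need not be related at all. For a Laurent polynomial $f$, we write $\rho(R)\sim f$ if $\rho(R)$ equals $f$, up to a unit, when the variables of $f$ are identified with part of a basis of $H_1(S^3(R))$.

\begin{thm}\label{thm rank}
Let $P_1,\dots,P_N\subset\bR^d$ be any polytopes with integer vertices. In every sufficiently large genus there is a hyperbolic knot with pairwise disjoint minimal genus Seifert surfaces $R_1,\dots,R_N$ such that, in suitable integral affine coordinates,
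\[
P(R_k)=2P_k\times\{0\}\qquad(1\le k\le N).
\]
More precisely, given any nonzero $f_1,\dots,f_N\in\bZ[x_1^{\pm1},\dots,x_d^{\pm1}]$ with nonnegative coefficients, we can arrange that each $SFH(S^3(R_k))$ is free abelian and that $\rho(R_k)\sim\lambda_kf_k$ for some positive integers $\lambda_k$.
\end{thm}

The factor of two is part of the definition of the polytope. The constants $\lambda_k$ are needed because the total rank is a knot invariant. The list cannot be infinite, since a hyperbolic knot has only finitely many minimal genus Seifert surfaces up to isotopy \cite{SS}. The same construction controls the Euler characteristic.

\begin{thm}\label{thm torsion}
Let $f_1,\dots,f_N\in\bZ[x_1^{\pm1},\dots,x_d^{\pm1}]$ have nonzero coefficient sums $f_k(1)$. Then there is an integer $r$, and in every sufficiently large genus a hyperbolic knot with pairwise disjoint minimal genus Seifert surfaces $R_1,\dots,R_N$, such that
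\[
\tau(R_k)\sim f_k(x_1,\dots,x_d)\cdot\prod_{j\ne k}f_j(1)\cdot\prod_{i=1}^r(1-y_i),
\]
where $y_1,\dots,y_r$ are further independent variables.
\end{thm}

The last factor cannot be omitted; see Remark \ref{rmk rigid}. In these two theorems the genus grows with the data. The number of distinguishable surfaces, however, is already unbounded in each fixed genus.

\begin{thm}\label{thm genus}
For all $g,N\ge1$ there are infinitely many knots of genus $g$ with pairwise disjoint minimal genus Seifert surfaces $R_1,\dots,R_N$ that have the following property. If $j\neq k$, then $\tau(R_j)\not\sim\tau(R_k)$, and no real affine isomorphism takes $P(R_j)$ to $P(R_k)$. For $g\ge2$ the knots can be chosen to be hyperbolic.
\end{thm}

The restriction $g\ge 2$ is necessary, because a hyperbolic knot of genus one has at most five genus one Seifert surfaces up to isotopy, by a theorem of Valdez-S\'anchez \cite[Thm.\,1]{VS}. Hyperbolic knots of each genus $g\ge2$ with many disjoint, non-parallel minimal genus Seifert surfaces were constructed by Tsutsumi \cite{Tsutsumi}. The point of Theorem \ref{thm genus} is that the complements of the surfaces are told apart by their invariants.

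We start from the mechanism behind Altman's example. Disjoint Seifert surfaces cut the knot exterior into pieces, and $\rho(R_k)$ is the product of the polynomials of these pieces, each mapped into $\bZ[H_1(S^3(R_k))]$. Only these maps depend on $k$. We use two kinds of pieces. The polytope of the first kind is a standard simplex. The second kind kills a chosen homology class, and contributes only a factor of $2$ to $\rho$. Every lattice polytope is a projection of a standard simplex, and we order the pieces so that $R_k$ sees the required projection of the $k$th simplex and sees every other simplex as a point. We then insert all the pieces into the exterior of a fibred knot. Lastly, we make the knot hyperbolic by plumbing a Hopf band along a complicated arc, an idea used for open books by Colin and Honda \cite{CH}.

Section \ref{prelims} fixes notation and states the gluing formula. Theorems \ref{thm rank} and \ref{thm torsion} are proved in Section \ref{examples}, and Theorem \ref{thm genus} in Section \ref{fixed}.

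\section{Preliminaries}\label{prelims}

Homology is taken with integer coefficients, and is written multiplicatively inside group rings. Seifert surfaces are called disjoint if they are disjoint in the knot exterior.

\subsection{Sutured manifolds}
We follow the terminology of \cite{Gabai,Ju06}, and usually write $M$ and $R_\pm(M)$ for $(M,\gamma)$ and $R_\pm(\gamma)$. Every connected sutured manifold in this paper is balanced, has connected boundary, and embeds in $S^3$. It is therefore irreducible, with $H_1$ free and $H_2=0$. Such a manifold is taut if and only if its sutured Floer homology is nonzero; see \cite[Prop.\,9.18]{Ju06} and \cite[Thm.\,1.4]{Ju08}. Also, $S^3(R)$ is taut if and only if $R$ has minimal genus.

To \emph{add a product} to $M$ is to glue on $W\times I$ along $\gamma$, where $W$ is a surface obtained from a collar of the sutures by attaching 1-handles. For example, $W$ can be any connected oriented surface whose boundary consists of the sutures and one further curve. We write $M\natural M'$ for the boundary connected sum taken at points of the sutures. Passing from $M$ to $M\natural(T\times I)$, for a surface $T$, is another instance of adding a product.

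Suppose that $M_1,\dots,M_s$ each have one suture, and that all the surfaces $R_\pm(M_i)$ have the same genus. Gluing $R_+(M_i)$ to $R_-(M_{i+1})$ for $1\le i<s$ gives a \emph{stack} with \emph{pieces} $M_i$, listed from bottom to top. The surfaces $R_\pm(M_i)$ are its \emph{levels}.

We call an annulus with boundary in $R_+(M)\cup R_-(M)$ \emph{essential} if it is incompressible and not parallel into $R_\pm(M)$.

\begin{lemma}\label{annulus}
Suppose that $\pi_1(M)$ contains no $\bZ^2$. Let $A\subset M$ be a properly embedded annulus whose boundary also bounds an annulus $A'\subset\bdd M$. If the core of $A$ is nontrivial and not a proper power in $\pi_1(M)$, then $A$ is parallel to $A'$.
\end{lemma}

\begin{proof}
As $H_2(M)=0$, the torus $A\cup A'$ bounds a region of $M$. Since $A$ is incompressible, this region is irreducible and $\pi_1$-injective, so it is a solid torus. The core of $A$ runs once around it.
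\end{proof}

\subsection{The sutured Floer polytope and sutured torsion}
Choose an $H_1(M)$-equivariant bijection $\iota\colon\Spin^c(M,\gamma)\to H_1(M)$, and set
\[
\rho(M):=\sum_{\fs}\rk SFH(M,\fs)\cdot\iota(\fs),\qquad
\tau(M):=\sum_{\fs}\chi\, SFH(M,\fs)\cdot\iota(\fs).
\]
These elements of $\bZ[H_1(M)]$ are defined up to units, and $\doteq$ denotes equality up to a unit. We abbreviate $\rho(S^3(R))$ to $\rho(R)$, and likewise for $\tau$. Two Laurent polynomials are \emph{equivalent}, written $\sim$, if they agree up to a unit after adjoining unused variables and applying an isomorphism of the lattices of exponents. For lattices of equal rank this is the relation used in \cite{Altman}.

The polytope of \cite{Ju10} is the convex hull of the first Chern classes of the $\Spin^c$ structures that support $SFH$, and the first Chern class doubles differences. So if $SFH(S^3(R))$ is free abelian, then $P(R)$ is twice the Newton polytope of $\rho(R)$, up to translation and Poincar\'e duality.

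We need only diagrams $(\Sigma,\alpha,\beta)$ with one curve of each kind. They are admissible because $H_2(M)=0$. By \cite{Ju06}, the chain complex is generated by the points of $\alpha\cap\beta$, and the $\bZ_2$ grading of a point is its sign. The $\Spin^c$ structures of two points $p,q$ differ by the class $\epsilon(p,q)\in H_1(M)$ of a loop that runs from $p$ to $q$ along $\alpha$ and returns along $\beta$. Only nonnegative domains of Maslov index one that avoid $\bdd\Sigma$ contribute to the differential.

\subsection{Gluing}
The following facts are due to Juh\'asz and to Friedl, Juh\'asz and Rasmussen. Part (ii) is the tool used for the polytope computation in \cite{Altman}. All maps $j_*$ are induced by inclusion.

\begin{prop}\label{gluing}
\textup{(i)} If $M'$ is obtained from $M$ by adding a product, then $SFH(M')\cong SFH(M)$, with the grading pushed forward along $j_*$. In particular $\rho(M')\doteq j_*\rho(M)$ and $\tau(M')\doteq j_*\tau(M)$.

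\textup{(ii)} If $M$ is a stack of taut pieces $M_1,\dots,M_s$, then $SFH(M)\cong SFH(\bigsqcup M_i)$, with the grading pushed forward along $\bigoplus H_1(M_i)\to H_1(M)$. The stack is taut, and
\[
\rho(M)\doteq\prod_ij_*\rho(M_i),\qquad \tau(M)\doteq\prod_ij_*\tau(M_i).
\]
If each $SFH(M_i)$ is free abelian, then so is $SFH(M)$.
\end{prop}

\begin{proof}
Adding a product attaches 1-handles to the boundary of a Heegaard surface, which does not change the chain complex. The isomorphism in (ii) is \cite[Prop.\,8.6]{Ju08} together with \cite[Prop.\,5.4]{Ju10}, applied one level at a time. The K\"unneth formula gives the statements about $\rho$, tautness and freeness. Finally, $(M_i,R_-(M_i))$ has a handle decomposition with equally many 1-handles and 2-handles, and $\tau(M_i)$ is the determinant of its boundary map over $\bZ[H_1(M_i)]$ \cite{FJR}. The boundary map of the combined decomposition of $M$ is block triangular, and its diagonal blocks are the images of these maps.
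\end{proof}

\section{The examples}\label{examples}

\subsection{The pieces}
To make sure that our knots lie in the three-sphere, we build all the pieces between two handlebodies.

\begin{deff}
Let $H_-,H_+\subset S^3$ be handlebodies of the same genus $n$, whose intersection is a disc $D$ in the boundary of each. The closure $X$ of $S^3\setminus(H_-\cup H_+)$ is a \emph{slab} of genus $n$. It is a sutured manifold with suture $\bdd D$ and $R_\pm(X)=\bdd H_\pm\setminus\Int D$.
\end{deff}

For example, if $U_n$ is a genus $n$ Heegaard surface of $S^3$ with an open disc removed, then $U_n\times I$ is a slab. If $X$ and $X'$ are slabs, then so is $X\natural X'$: take the connected sum of the two spheres at points of the sutures, matching $H_\pm$ with $H'_\pm$. To \emph{stabilise} $X$ is to replace it by $X\natural(U_1\times I)$.

The first kind of piece has a standard simplex as its support.

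\begin{lemma}\label{simplex}
Let $\alpha$ and $\beta$ be simple closed curves in an oriented surface that meet transversely in $m\geq 1$ points, with signs $\sigma_1,\dots,\sigma_m$. Let $\Sigma$ be a regular neighbourhood of $\alpha\cup\beta$, and let $G$ be the sutured manifold with diagram $(\Sigma,\alpha,\beta)$.

\textup{(i)} The manifold $G$ is a handlebody, $SFH(G)\cong\bZ^m$, and
\[
\rho(G)\doteq z_1+\dots+z_m,\qquad\tau(G)\doteq\sigma_1z_1+\dots+\sigma_mz_m,
\]
where $z_1=1$ and $z_2,\dots,z_m$ is a basis of $H_1(G)$.

\textup{(ii)} If $\sum\sigma_i\ne0$, then there is a slab $X$ of genus $m-1$, obtained from $G$ by adding a product, such that $H_1(G)\to H_1(X\cup H_-)$ is an isomorphism.
\end{lemma}

\begin{proof}
Every component of $\Sigma\setminus(\alpha\cup\beta)$ meets $\bdd\Sigma$, so the differential vanishes. The manifold $G$ is a regular neighbourhood of two discs, bounded by $\alpha$ and $\beta$, which touch at the intersection points $p_1,\dots,p_m$. In other words, it consists of two balls joined by $m$ one-handles. The loop $\epsilon(p_1,p_i)$ runs over the first and the $i$th of these handles. This proves (i).

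If $\sum\sigma_i\neq0$, then $\alpha$ does not separate $\Sigma$. So $R:=R_-(G)$ is connected, and $\chi(R)=2-m$. Attach an outer collar $\bdd G\times[0,2]$ to $G$, and embed the result in $S^3$ so that its complement is a handlebody $H_+$. Choose a disc $D\subset\Int R$ and put
\[
H_-:=(R\times[0,1])\cup(D\times[1,2]).
\]
Both $H_\pm$ are handlebodies of genus $m-1$, and they meet in $D\times\{2\}$. The slab $X$ between them consists of $G$, a collar on $\bdd G\setminus R$, and the product $(R\setminus\Int D)\times[1,2]$. Moreover, $X\cup H_-$ is $G$ with its outer collar.
\end{proof}

Any sequence of signs occurs in Lemma \ref{simplex}, since the cyclic order at each vertex of the ribbon graph $\alpha\cup\beta$ can be chosen freely.

We now describe the second kind of piece. Let $X$ be a slab, let $H$ be either of its handlebodies, and put $F:=\bdd H\setminus\Int D$. Take a non-separating properly embedded disc $E\subset H$ with boundary $a\subset F$, and a once-punctured torus $T\subset F\setminus a$. Let $y\subset\Int T$ be a simple closed curve that is either parallel to $\bdd T$ (the \emph{separating type}) or non-separating (the \emph{non-separating type}). Join $y$ to $a$ by an arc $\delta\subset F$ whose interior misses both curves.

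A regular neighbourhood $J$ of $y\cup\delta\cup E$ in $H$ is a solid torus that meets $F$ in a pair of pants. Its frontier in $H$ consists of a disc parallel to $E$ and an annulus $A$. One boundary curve of $A$ is parallel to $y$, and we call it $y$ as well. The other is the band sum $y'$ of $y$ and $a$ along $\delta$. Let $Z$ be a regular neighbourhood of $F\cup A$ in $H$.

\begin{lemma}\label{killer}
\textup{(i)} The closure of $H\setminus Z$ is the boundary connected sum of a solid torus with $H$ cut along $E$. Hence $X\cup Z$ is a slab of the same genus as $X$, and is a stack with pieces $X$ and $Z$.

\textup{(ii)} The curve $a$ is null-homologous in $Z$.

\textup{(iii)} We have $SFH(Z)\cong\bZ^2$, $\rho(Z)\doteq1+[y]$ and $\tau(Z)\doteq1-[y]$. In particular, $\rho(Z)\doteq2$ for the separating type.
\end{lemma}

\begin{proof}
Cutting $H$ along $A$ leaves $J$ and the closure of $H\setminus J$, glued along a disc. The latter is homeomorphic to $H$ cut along $E$, because $y\cup\delta$ lies in $\bdd H$. This gives (i). For (ii), note that $A\cup(J\cap F)$ is a subsurface of $\bdd J$ bounded by a copy of $a$.

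The manifold $Z$ is obtained from $F\times I$ by attaching a 1-handle along a spanning arc of $A$, and then a 2-handle along the rest of $A$. This gives a diagram whose two curves are the belt circle of the 1-handle and the attaching circle of the 2-handle. The attaching circle runs around $y$, over the 1-handle, around $y'$, and back over the 1-handle. So the curves meet in two points $p,q$ of opposite sign, and $\epsilon(p,q)=\pm[y]$.

It remains to show that the differential vanishes. The regions of the diagram correspond to the components of $F\setminus(y\cup y')$. For the non-separating type, $y$ and $y'$ are independent in $H_1(F)$. There is then just one region, and it meets the boundary. For the separating type, $y'$ is homologous to $\pm a$ and does not separate. There is then exactly one region away from the boundary, a once-punctured torus with one corner at $p$ and one at $q$. This region is the only nonnegative domain joining the two generators. By Lipshitz's formula \cite[Cor.\,4.10]{Lipshitz}, its Maslov index is
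\[
e+n_p+n_q=\bigl(-1-\tfrac12\bigr)+\tfrac14+\tfrac14=-1,
\]
so it does not contribute.
\end{proof}

\subsection{The knots}\label{knots}
The next lemma turns a slab into a knot. It rests on an explicit case of Lyon's observation that surfaces in $S^3$ lie on fibre surfaces \cite{Lyon80}.

\begin{lemma}\label{closing}
Let $C$ be a slab of genus $n\ge1$. There is a connected oriented surface $W\subset H_-\cup H_+$, whose boundary consists of the suture of $C$ and a knot $K$, such that the exterior of $C\cup(W\times I)$ is a product sutured manifold and $H_1(W)\to H_1(H_-\cup H_+)$ is onto.
\end{lemma}

\begin{proof}
The statement concerns only the sutured manifold $H_-\cup H_+$, which is determined up to homeomorphism by $n$. So we may assume that $C=U_n\times I$. We must then find a fibre surface of a knot that contains $U_n$ in its interior, and whose remaining part $W$ carries $H_1(S^3\setminus U_n)$. We use the fact that plumbings and boundary connected sums of fibre surfaces are fibre surfaces \cite{Stallings}.

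Let $B$ be the boundary connected sum of a positive and a negative Hopf band. It is a pair of pants. Let $w$ be the core of the negative band, and let $e$ be parallel to the boundary component that runs along both bands. Then $e$ is unknotted, its surface framing is zero, and $\lk(w,e)=\pm1$. Plumb two copies of $B$ along spanning arcs of their positive bands. A neighbourhood of $e_1\cup e_2$ is a plumbing of two untwisted unknotted annuli, so it is a copy of $U_1$. The curves $w_1,w_2$ miss it, and $\lk(w_i,e_j)=\pm\delta_{ij}$. Plumb on two more Hopf bands to make the boundary connected.

The four curves $e_i,w_i$ are homologically independent, so their union does not separate this fibre surface. Take the boundary connected sum of $n$ copies of the surface, and join the copies of $U_1$ by bands that miss the curves $w_i$, with one band crossing each summing arc once. The result is a copy of $U_n$. The $2n$ curves $w_i$ lie in the rest of the surface and form a basis of $H_1(S^3\setminus U_n)$.
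\end{proof}

Now fix $f_1,\dots,f_N\in\bZ[x_1^{\pm1},\dots,x_d^{\pm1}]$, where $d\ge1$ and $f_k(1)\ne0$. Fix also one of the two types, to be used in every application of Lemma \ref{killer}. Let $|f_k|$ be obtained from $f_k$ by replacing each coefficient with its absolute value, and set $m_k:=|f_k|(1)$. We build a slab $C_k$ for each $k$.

After multiplying by a monomial, we can write $f_k=\sum_{i=1}^{m_k}\sigma_ix^{v_i}$ with $\sigma_i=\pm1$ and $v_1=0$. Take the slab of Lemma \ref{simplex} for these signs and stabilise it $d$ times. This gives a slab $X_k$ of genus $n=m_k-1+d$, which is a handlebody. The classes $z_2,\dots,z_{m_k}$ extend by $d$ elements to a basis of $H_1(X_k\cup H_-)$. So there is a surjection
\[
\pi\colon H_1(X_k\cup H_-)\to\bZ^d\quad\text{with}\quad\pi(z_i)=v_i .
\]

The boundaries $a_1,\dots,a_n$ of a complete system of meridian discs $E_1,\dots,E_n$ for $H_+$ form a basis of $H_1(X_k\cup H_-)$. By sliding and reorienting the discs we can realise any basis. We can therefore assume that $\pi$ sends $a_1,\dots,a_d$ to the standard basis of $\bZ^d$, and sends $a_{d+1},\dots,a_n$ to zero. Let $E_{n+1},\dots,E_{2n}$ be a complete system for $H_-$, with boundaries $a_{n+1},\dots,a_{2n}$. We take all the discs to be disjoint from $D$. By Alexander duality, $a_1,\dots,a_{2n}$ is a basis of $H_1(X_k)$. By construction, the substitution $a_i\mapsto x_i$ for $i\le d$, and $a_i\mapsto1$ for $i>d$, has the effect
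\begin{equation}\label{subst}
\tau(X_k)\mapsto f_k,\qquad\rho(X_k)\mapsto|f_k|.
\end{equation}

Stabilise $2n$ more times, to get
\[
X_k':=X_k\natural(T_1\times I)\natural\cdots\natural(T_{2n}\times I).
\]
For each $i$, choose a curve $y_i$ of the fixed type in the copy of $T_i$ that lies on the same side as $a_i$. Join $y_i$ to $a_i$ by an arc $\delta_i$ that crosses the $i$th summing arc once and then stays in $R_\pm(X_k)$. The curves $a_j$ on either side are jointly non-separating, so the arcs $\delta_i$ can be chosen pairwise disjoint, with interiors missing every $a_j$. The resulting annuli $A_i$ are then pairwise disjoint.

Apply Lemma \ref{killer} to $(E_i,y_i,\delta_i)$ in the order $i=2n,\dots,1$. By part (i) of that lemma, the unused discs remain jointly non-separating after each step. We obtain a slab $C_k$, which is a stack with pieces
\begin{equation}\label{order}
Z_{n+1},\dots,Z_{2n},\ X_k',\ Z_n,\dots,Z_{d+1}\ \Big|\ Z_d,\dots,Z_1.
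\end{equation}
Let $S_k$ be the level marked by the bar. The curves $a_1,\dots,a_d$ persist on $S_k$, where they are jointly non-separating.

Finally, put $C:=C_1\natural\cdots\natural C_N$, and let $K$ and $W$ be given by Lemma \ref{closing}.

\subsection{The Seifert surfaces}
By inserting collars, we can place the summands of $C$ at different heights. Then $C$ is a stack of $N$ manifolds, of which the $k$th is $C_k$ with a product added. So $S_k$ extends to a level of $C$. Let $R_k$ be the union of this level with a parallel copy of $W$, and define $R_0$ in the same way from the bottom level $R_-(C)$. These are pairwise disjoint Seifert surfaces for $K$.

Each complement $S^3(R_k)$ is a stack. Its pieces are the product of Lemma \ref{closing} and the pieces \eqref{order} of all the $C_j$, with products added. All of these have nonzero, free sutured Floer homology. By Proposition \ref{gluing}, the surface $R_k$ has minimal genus and $SFH(S^3(R_k))$ is free abelian.

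\begin{lemma}\label{no torus}
The group $\pi_1(S^3(R_0))$ contains no $\bZ^2$.
\end{lemma}

\begin{proof}
The manifold $S^3(R_0)$ is $C$ with a product added, so its fundamental group is a free product of the groups $\pi_1(C_k)$ and a free group. It is enough to consider one $C_k$. This deformation retracts to $X_k'\cup\bigcup_iA_i$. So $\pi_1(C_k)$ is a multiple HNN extension of the free group
\[
\pi_1(X_k)*\pi_1(T_1)*\cdots*\pi_1(T_{2n}),
\]
in which the $i$th stable letter conjugates $y_i$ to $y_ia_i$, for suitable orientations and base paths.

Here $y_i$ is a basis element of $\pi_1(T_i)$ or the commutator of a basis, and $a_i$ is a nontrivial element of $\pi_1(X_k)$. Hence none of the $4n$ elements $y_i$, $y_ia_i$ is a proper power, and no two are conjugate, even after inversion. They therefore generate a malnormal family of cyclic subgroups. It follows that a nontrivial element of $\pi_1(C_k)$ fixes at most one edge of the Bass--Serre tree.

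A subgroup isomorphic to $\bZ^2$ would contain a nontrivial elliptic element. It would preserve the fixed set of that element, which is a vertex or an edge. It would then lie in a vertex group, which is impossible as the vertex groups are free.
\end{proof}

\subsection{Computing $\rho(R_k)$ and $\tau(R_k)$}
Let $r$ be the total number of pieces $Z_i$ in $C_1,\dots,C_N$, and renumber their curves as $y_1,\dots,y_r$.

\begin{prop}\label{computation}
Let $1\le k\le N$. For the separating type,
\[
\rho(R_k)\sim2^r\prod_{j\ne k}m_j\cdot|f_k|.
\]
For the non-separating type,
\[
\tau(R_k)\sim f_k(x_1,\dots,x_d)\cdot\prod_{j\ne k}f_j(1)\cdot\prod_{i=1}^r(1-y_i).
\]
\end{prop}

\begin{proof}
Put $M:=S^3(R_k)$. By Proposition \ref{gluing}, we have to find the image in $\bZ[H_1(M)]$ of the polynomial of each piece.

Suppose that $j\ne k$. Then all of $C_j$ lies in $M$. By Lemma \ref{killer}(ii), every element of our basis of $H_1(X_j)$ is null-homologous in $C_j$. So $X_j'$ contributes the constant $m_j$ to $\rho$, and the constant $f_j(1)$ to $\tau$.

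Now consider the basis $a_1,\dots,a_{2n}$ of $H_1(X_k)$. For $i>d$, the curve $a_i$ bounds in the part of $C_k$ below $S_k$, so it vanishes in $H_1(M)$. For $i\le d$, its image $x_i\in H_1(M)$ is the class of the downward push-off $a_i^-$ of $a_i\subset S_k$. The upward push-off $a_i^+$ bounds in the part of $C_k$ above $S_k$. Hence, for every cycle $b$ on $R_k$,
\begin{equation}\label{linking}
\lk(x_i,b)=\lk(a_i^-,b)-\lk(a_i^+,b)=\pm\,a_i\cdot b.
\end{equation}
There are curves $b_1,\dots,b_d$ on $S_k$ with $a_i\cdot b_j=\delta_{ij}$. So $x_1,\dots,x_d$ is part of a basis of $H_1(M)$. By \eqref{subst}, the piece $X_k'$ contributes $|f_k|$ to $\rho$ and $f_k$ to $\tau$. Together with Lemma \ref{killer}(iii), this proves the first formula.

For the second formula we must also check that $x_1,\dots,x_d,y_1,\dots,y_r$ is part of a basis. Attaching the annulus $A_i$ to $X_j'$ adds one generator to the first homology and imposes the relation $a_i=0$. So, for the non-separating type, $y_1,\dots,y_r$ is part of a basis of $H_1(C)$. By Alexander duality and Lemma \ref{closing}, there are cycles $w_1,\dots,w_r$ on $W\subset R_k$ with $\lk(y_i,w_j)=\delta_{ij}$. By \eqref{linking}, we have $\lk(x_i,w_j)=0$. The matrix of linking numbers of the classes $x_i,y_i$ with the cycles $b_j,w_j$ is thus triangular and unimodular, as required.
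\end{proof}

\subsection{Hyperbolicity}
We recall three facts about a compact surface $F$ and its essential, non-peripheral simple closed curves. Let $\Omega\subset F$ be an essential subsurface of positive genus. A curve \emph{cuts} $\Omega$ if it cannot be isotoped off $\Omega$. For curves that cut $\Omega$, let $d_\Omega$ denote the distance between their projections to the curve complex of $\Omega$.
\begin{itemize}
\item[(a)] The distance $d_\Omega$ is uniformly bounded on pairs of disjoint curves \cite{MM2}.
\item[(b)] If $h$ is supported in $\Omega$ and is pseudo-Anosov there, then $d_\Omega(h^nu,v)\to\infty$ as $|n|\to\infty$ \cite{MM1}.
\item[(c)] If $\bdd\Omega$ and $\bdd\Omega'$ intersect essentially, then $\min\{d_\Omega(w,\bdd\Omega'),d_{\Omega'}(w,\bdd\Omega)\}$ is uniformly bounded over all curves $w$ that cut both subsurfaces \cite[Thm.\,4.3]{Behrstock}.
\end{itemize}

\begin{prop}\label{hyperbolic}
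Let $R_0,\dots,R_N$ be pairwise disjoint minimal genus Seifert surfaces for a knot $K$ of genus $g\ge1$. Suppose that $\pi_1(S^3(R_0))$ contains no $\bZ^2$ and that $\rk SFH(S^3(R_0))>1$. Then for every $g'>g$ there is a hyperbolic knot of genus $g'$ with pairwise disjoint minimal genus Seifert surfaces $R_0',\dots,R_N'$ such that
\[
SFH(S^3(R_k'))\cong SFH(S^3(R_k)),\qquad\rho(R_k')\sim\rho(R_k),\qquad\tau(R_k')\sim\tau(R_k).
\]
\end{prop}

\begin{proof}
The new knot again satisfies the hypotheses, so it suffices to treat $g'=g+1$.

\emph{The construction.} Put $M:=S^3(R_0)$. The exterior of $K$ is obtained from $M$ by a gluing map $\phi\colon R_+(M)\to R_-(M)$. Let $T$ be a once-punctured torus, and let $b,c\subset T$ be curves that meet once. Set
\[
M':=M\natural(T\times I),\qquad F:=R_+(M'),\qquad\psi:=\phi\natural t_b\colon F\to R_-(M'),
\]
where $t$ denotes a Dehn twist. Any gluing map that respects the suture closes $M'$ up to a knot in a closed manifold, in the manner of an open book. The map $\psi t_c$ gives the connected sum of $K$ with a trefoil. The map $\psi$ gives a knot in $S^1\times S^2$.

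Let $\Omega\subset\Int F$ be the boundary connected sum of $R_+(M)$ with an annular neighbourhood of $b$. It has genus $g$ and two boundary curves, each meeting $c$ once. Its complement is a pair of pants. Choose two curves $e,e'$ that fill $\Omega$ and are null-homologous in it. For instance, take $\bdd R_+(M)$ and its image under a high power of a pseudo-Anosov map of $\Omega$. Then $h:=t_et_{e'}^{-1}$ is pseudo-Anosov on $\Omega$ \cite{Th88} and acts trivially on $H_1(F)$. Let $K_n$ be the knot given by the gluing map
\[
\psi_n:=\psi\,t_{h^n(c)}=\psi\,h^nt_ch^{-n}.
\]

There is a proper arc in $T$ that misses $\Omega$ and meets $c$ once. It is fixed by $\psi$, so it sweeps out a non-separating sphere in the manifold $S^1\times S^2$ given by $\psi$. The curve $h^n(c)$ meets this sphere once. By the light bulb trick it is isotopic to $S^1\times\{\mathrm{pt}\}$, and so every integral surgery on it gives $S^3$. Composing $\psi$ with $t_{h^n(c)}$ is such a surgery. Hence $K_n$ is a knot in $S^3$.

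\emph{The invariants.} The surfaces $R_k':=R_k\natural T$ in $M'$ are pairwise disjoint Seifert surfaces for $K_n$, and $S^3(R_0')=M'$. For $k\geq 1$, the complement of $R_k'$ is a stack of the two taut parts into which $R_k'$ cuts $M'$, glued by $\psi_n$. The action of $\psi_n$ on homology does not depend on $n$. By the Mayer--Vietoris sequence and Proposition \ref{gluing}(ii), neither do the invariants of $S^3(R_k')$. For $n=0$ this manifold is $S^3(R_k)\natural(T\times I)$. So the invariants are as claimed, and each $R_k'$ has minimal genus.

\emph{Annuli in $M'$.} The group $\pi_1(M')=\pi_1(M)*\pi_1(T)$ contains no $\bZ^2$. The suture is a product of two nontrivial elements, one from each factor, so it is not a proper power. By Lemma \ref{annulus}, an essential annulus with both boundary curves parallel to the suture is parallel to $\gamma$.

Every essential annulus in $M'$ is properly homotopic into the characteristic submanifold of the pair $(M',R_+(M')\cup R_-(M'))$ \cite{JS}. The annuli $b\times I$ and $c\times I$ cross essentially and join $R_-(M')$ to $R_+(M')$. So they lie in a single component, which is a product $\Phi\times I$ with one end in each of $R_\pm(M')$. If either end had only peripheral boundary curves, then $\Phi$ would have genus $g+1$. The frontier of $\Phi\times I$ would then be parallel to $\gamma$, and $M'$ would be a product, contrary to $\rk SFH(M')>1$. So each end has a non-peripheral boundary curve, say $u\subset F$ and $\psi(v)\subset R_-(M')$. Up to isotopy, these two curves miss the boundary of every essential annulus.

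In particular, $u$ and $v$ miss $b\cup c$, since $\psi$ preserves $T$. The only non-peripheral curves of $F$ that do not cut $\Omega$ are the two components of $\bdd\Omega$, and these meet $c$ once. Hence $u$ and $v$ cut $\Omega$.

\emph{Tori.} Let $Q$ be an incompressible torus in the exterior of $K_n$, isotoped to meet $F$ minimally. It does not lie in $M'$, so $F$ cuts it into essential annuli. If every curve of $Q\cap F$ is peripheral in $F$, then all these annuli are parallel to $\gamma$, and $Q$ is boundary parallel.

Otherwise some curve $h^n(w)$ of $Q\cap F$ is non-peripheral. It misses $u$, and its image under $\psi_n$ misses $\psi(v)$. Therefore $w$ misses both
\[
u_n:=h^{-n}(u)\quad\text{and}\quad v_n:=t_c^{-1}h^{-n}(v).
\]
Put $\Omega':=t_c^{-1}(\Omega)$. Each component of $\bdd\Omega$ has algebraic intersection $\pm1$ with each component of $\bdd\Omega'$. In particular, $w$ cuts at least one of $\Omega$ and $\Omega'$. By (b), both $d_\Omega(u_n,\bdd\Omega')$ and $d_{\Omega'}(v_n,\bdd\Omega)$ tend to infinity.

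Take $n$ large. If $w$ cuts $\Omega$, then $d_\Omega(w,\bdd\Omega')$ is large by (a). So $w$ is not a component of $\bdd\Omega'$, and it also cuts $\Omega'$. The same holds with the two subsurfaces exchanged. Thus $w$ cuts both, and both distances in (c) are large, which is a contradiction.

So for large $n$ every incompressible torus in the exterior of $K_n$ is boundary parallel. Since $\rk SFH(M')>1$, the knot $K_n$ is not fibred, and so it is not a torus knot. By Thurston's theorem \cite{Th82} it is hyperbolic.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm rank} and \ref{thm torsion}]
Construct $K$ as in subsection \ref{knots}, using the separating type for Theorem \ref{thm rank} and the non-separating type for Theorem \ref{thm torsion}. By Proposition \ref{computation}, the surfaces $R_1,\dots,R_N$ have the required polynomials. The group $SFH(S^3(R_0))$ has rank $2^r\prod m_j>1$. With Lemma \ref{no torus}, this allows us to apply Proposition \ref{hyperbolic}, which gives hyperbolic examples in every genus greater than that of $K$. For the statement about polytopes, let $f_k$ be the sum of the monomials whose exponents are the vertices of $P_k$.
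\end{proof}

\begin{rmk}\label{rmk rigid}
These knots have Alexander polynomials of breadth less than twice the genus, and this cannot be avoided. Suppose that the breadth equals $2g(K)$. Equivalently, the complements of the minimal genus Seifert surfaces are rational homology products, or $\tau(R)(1)\neq0$. Let $R$ and $R'$ be disjoint minimal genus Seifert surfaces. By Proposition \ref{gluing}, the two pieces between them also have torsion with nonzero coefficient sum, so they are rational homology products. Their first homology therefore injects into both $H_1(S^3(R))$ and $H_1(S^3(R'))$.

A product of nonzero Laurent polynomials has a single term exactly when each factor does. So $\rho(R)$ has a single term if and only if $\rho(R')$ does, and likewise for $\tau$. Any two minimal genus Seifert surfaces are joined by a sequence of them in which consecutive ones are disjoint \cite{ST}, so the conclusion holds for all $R$ and $R'$. In particular, no knot has minimal genus Seifert surfaces with torsions $1$ and $1-x+x^2$. Theorem \ref{thm torsion} is therefore false with $r=0$.
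\end{rmk}

\begin{rmk}
The other levels in \eqref{order} give further minimal genus Seifert surfaces for our knots. We do not know whether every finite list of polytopes is the \emph{complete} list for some knot.
\end{rmk}

\section{Examples of fixed genus}\label{fixed}

\subsection{The knots and their Seifert surfaces}
Here we use infection by a string link, as in \cite{CFT}. Let $F$ be a minimal genus Seifert surface for a knot. Let $\Pi\subset\Int F$ be a connected subsurface with connected complement, and suppose that $\Pi$ lies on an embedded 2-sphere in $S^3$. The sphere may meet $F$ elsewhere. Let $G$ be the exterior of a string link in $S^2\times I$ with one strand for each component of $\bdd\Pi$, and give $G$ meridional sutures. We identify $\bdd G$ with $\bdd(\Pi\times I)$, and $H_1(G)$ with $H_1(\Pi)$.

Thicken $F$ to $F\times[0,n]$, and replace each $\Pi\times[i-1,i]$ by a copy of $G$. The complement of $\Pi\times[0,n]$ in $S^3$ consists of 2-handles attached along the sutures, together with two balls. The $n$ copies of $G$ again form a string link exterior, so the new ambient manifold is $S^3$. In it, $\bdd F$ becomes a knot $L_n$, with pairwise disjoint Seifert surfaces $R_k:=F\times\{k\}$ for $0\le k\le n$.

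Put $\widehat G:=G\cup\bigl((F\setminus\Int\Pi)\times I\bigr)$. This is $G$ with a product added, and it is a homology product. The complement $S^3(R_k)$ is a stack of $S^3(F)$ with $k$ copies of $\widehat G$ on one side and $n-k$ on the other. So $H_1(S^3(R_k))=H_1(S^3(F))$. Let $i_\pm\colon H_1(\Pi)\to H_1(S^3(F))$ be the two push-off maps. Proposition \ref{gluing} shows that $R_k$ has minimal genus, and that
\begin{equation}\label{infection}
\rho(R_k)\doteq\rho(F)\cdot\bigl(i_-\rho(G)\bigr)^k\cdot\bigl(i_+\rho(G)\bigr)^{n-k}.
\end{equation}
The same formula holds for $\tau$. In both examples below, the pieces have free sutured Floer homology, and for each piece $\rho$ and $\tau$ have the same Newton polytope. Hence $\rho(R_k)$ and $\tau(R_k)$ have the same Newton polytope $Q_k$, and $P(R_k)=2Q_k$. It is therefore enough to distinguish the $Q_k$ up to real affine isomorphism.

\subsection{Genus one}
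Let $F$ be a plumbing of two unknotted annuli, with Seifert matrix
\[
V=\begin{pmatrix}2&1\\0&-3\end{pmatrix}.
\]
Let $u,v\in H_1(S^3(F))$ be dual to the two cores. The formula for Murasugi sums \cite[Thm.\,5.11]{Ju10} gives $SFH(S^3(F))\cong\bZ^6$ and
\[
\rho(F)\doteq\tau(F)\doteq(1+u)(1+v+v^2);
\]
see also the computation for two-bridge knots in \cite[Sec.\,8]{FJR}.

The curve $c\subset F$ in the class $(1,1)$ is the connected sum of the two cores, so it is unknotted. Its surface framing is $2+1-3=0$. We can therefore take $\Pi$ to be an annular neighbourhood of $c$. The two push-offs of $c$ are $(uv^{-1})^2$ and $(uv^{-1})^3$, and we label the sides so that the first is $i_-(c)$. Let $G$ be the trefoil exterior with two meridional sutures. Its sutured Floer homology is the knot Floer homology of the trefoil \cite[Prop.\,9.2]{Ju06}, so $\rho(G)\doteq1+c+c^2$ and $\tau(G)\doteq1-c+c^2$. The surfaces $R_k$ are then of swallow-follow type; compare the satellite examples in \cite[Sec.\,1]{VS}.

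By \eqref{infection}, the polygon $Q_k$ is a centrally symmetric hexagon with edge vectors
\[
(1,0),\quad(0,2),\quad(\ell,-\ell),\qquad\text{where }\ell=4k+6(n-k).
\]
The three pairs of these vectors span parallelograms of areas $2$, $\ell$ and $2\ell$. The ratio of the largest area to the smallest is $\ell$, and this ratio is an affine invariant of the hexagon. So no two of $Q_0,\dots,Q_n$ are affinely isomorphic.

\subsection{Genus two}
Draw the fibre surface of the figure-eight knot as a rectangle in a vertical plane, with two twisted bands attached to its top edge. Continue the cores of the bands straight down to the bottom edge. They become two unknotted arcs, one of which crosses once in front of the other. Let $F$ be the union of this surface with its reflection in the horizontal plane through the bottom edge. Then $F$ is the fibre surface of the connected sum of two figure-eight knots, and $\rho(F)\doteq\tau(F)\doteq 1$.

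The two arcs double to disjoint curves $c_1,c_2\subset F$, which have surface framing zero by symmetry. They bound disjoint discs, one in front of the vertical plane and one behind it. Join them by a segment of the bottom edge whose interior misses both, and let $\Pi$ be a neighbourhood in $F$ of the resulting graph. Then $\Pi$ is a pair of pants that lies on a 2-sphere. Its complement is connected, as $c_1$ and $c_2$ are independent in $H_1(F)$.

To define $G$, take the genus one Heegaard diagram of $S^3$ and perform one finger move, so that $\alpha$ and $\beta$ meet in three points and cut the torus into three discs. Remove a small disc from each of these. The resulting sutured diagram describes the exterior $G$ of a three-strand string link in $S^2\times I$. By Lemma \ref{simplex}(i), $G$ is a handlebody, $SFH(G)\cong\bZ^3$, and the Newton polytope of both $\rho(G)$ and $\tau(G)$ is a triangle $\Delta$. Writing $\Delta_\pm:=i_\pm(\Delta)$, we have
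\[
Q_k=k\Delta_-+(n-k)\Delta_+.
\]

\begin{lemma}\label{polygons}
No three of $Q_0,\dots,Q_n$ are affinely isomorphic.
\end{lemma}

\begin{proof}
The Seifert form $V$ of $F$ is unimodular and vanishes on $H_1(\Pi)$, which has half the rank of $H_1(F)$. So $i_+$ and $i_-$ both map $H_1(\Pi;\bR)$ isomorphically onto the same plane, namely its annihilator. The automorphism $i_-i_+^{-1}$ of this plane is a restriction of $(V^{\mathsf T}V^{-1})^{\pm1}$. Its characteristic polynomial is a rational factor of the Alexander polynomial $(t^2-3t+1)^2$, and so equals $t^2-3t+1$. The automorphism therefore preserves area and has infinite order. Hence $\Delta_+$ and $\Delta_-$ have equal areas but are not translates of each other. It follows that they do not have the same outward normals, so $Q(s):=s\Delta_-+(1-s)\Delta_+$ is not a triangle for $0<s<1$.

For a convex polygon $Q$, the ratio $\area(Q-Q)/\area(Q)$ is an affine invariant, and it equals $6$ exactly when $Q$ is a triangle \cite{RS}. For $Q(s)$ this ratio is a quotient of two polynomials in $s$ of degree at most two. It is not constant, so it takes each value at most twice.
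\end{proof}

\begin{lemma}\label{genus two}
For $n\ge1$ the genus two knot $L_n$ is hyperbolic.
\end{lemma}

\begin{proof}
The three sutures of $G$ represent primitive classes in $H_1(G)$, no two of which agree up to sign. Since $R_\pm(G)$ are pairs of pants, an incompressible annulus in $G$ whose boundary misses the sutures has both boundary curves parallel to the same suture. By Lemma \ref{annulus}, it is parallel into a neighbourhood of that suture in $\bdd G$.

Moreover, $G$ contains no product disc that meets $R_\pm(G)$ in essential arcs. A neighbourhood of such a disc and the adjacent components of $\gamma$ would be a copy of $\Pi\times I$. Its frontier annuli would be boundary parallel, so $G$ would be a product, whereas $\rk SFH(G)=3$.

Now let $A$ be an essential annulus in $\widehat G$, isotoped to meet $\bdd\Pi\times I$ minimally. The usual innermost disc and outermost arc arguments show that the intersection consists of spanning arcs or of core circles. Spanning arcs would give a product disc in $G$ of the kind just excluded. So $A\cap G$ consists of incompressible annuli, and these can be pushed out of $G$. Thus $A$ lies in $(F\setminus\Pi)\times I$, where it is isotopic to a vertical annulus.

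The surfaces $R_k$ cut the exterior of $L_n$ into a product and $n$ copies of $\widehat G$, all of which are handlebodies. So they cut an incompressible torus in minimal position into vertical annuli. The torus then meets $R_0$ in a multicurve that misses $\Pi$ and is invariant, up to isotopy, under the monodromy of $F$. This monodromy is pseudo-Anosov on each of the two genus one summands. Its only periodic curves are therefore $\bdd F$ and the boundaries of the summands. The curve $c_1$ meets the boundary of each summand essentially, because its homology class has a nonzero component in both. So the multicurve is peripheral and the torus is boundary parallel.

Finally, $SFH(S^3(R_0))$ has rank $3^n>1$, so $L_n$ is not fibred and is not a torus knot. By \cite{Th82} it is hyperbolic.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm genus}]
Let $n\ge2N$. For $g=1$ and $g=2$, take the corresponding knot $L_n$. We have seen that $N$ of the polygons $Q_0,\dots,Q_n$ can be chosen so that no two are affinely isomorphic. These are the Newton polytopes of the sutured torsions, and their doubles are the sutured Floer polytopes. So both invariants distinguish the corresponding surfaces. For $g=2$ the knot is hyperbolic by Lemma \ref{genus two}.

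For $g\ge3$, apply Proposition \ref{hyperbolic} to the genus two knot $L_n$. Its hypotheses hold because $L_n$ is hyperbolic and $3^n>1$. In each genus, different values of $n$ give different knots, since the top knot Floer homology group has rank $6\cdot3^n$ when $g=1$, and rank $3^n$ when $g\ge2$.
\end{proof}

\end{document}
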